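\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}

\title{Primes whose reversals have few prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every base there are infinitely many primes whose digit reversal has at most six prime factors. In large bases three factors suffice, and infinitely many products of two primes have a reversal with at most two prime factors. The main input is an exponent of distribution for reversed primes which is $1/18$ in every base and tends to $1/3$ as the base grows.
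\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Notation}

$b\geq 2$ is a fixed base and $m_b=b^3-b$.

$X=b^L$, where $L$ is a sufficiently large integer.

$d_j(n)$ is the digit of $n$ in position $j$, so that $n=\sum_j d_j(n)b^j$.

$\rho(n)=\sum_{0\leq j<L}d_j(n)b^{L-1-j}$ for $0\leq n<X$. We extend $\rho$ to $\Z$ with period $X$.

$\eta=\eta_b=\log(5\log b)/\log b$. One has $\eta<1/32$ for $b\geq 10^{100}$.

A \emph{segment} is a set $\{x\equiv r\,(b): y_1\leq x\leq y_2\}\subset[1,X)$ with $(r,b)=1$.

$\Omega(n)$ counts prime factors with multiplicity, and $P^-(n)$ is the least of them.

$\tau$ is the divisor function and $\tau_R(n)=\#\{1\leq q\leq R: q\mid n\}$, also for $n=0$.

$n\sim N$ means $N/2<n\leq N$. A starred sum runs over reduced classes.

$e(t)=e^{2\pi it}$, and $\|t\|$ is the distance from $t$ to $\Z$.

$\widehat f(\xi)=\sum_{x\in\Z}f(x)e(\xi x)$.

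$c,\sigma$ are small positive constants which may change from line to line. They, and all implied constants, may depend on $b$ and on fixed exponents such as $\epsilon,\theta$.

\section{Introduction}

The primes $13$, $17$ and $37$ remain prime when written backwards. Are there infinitely many such primes? This is unknown in every base. It is a weaker assertion than the infinitude of palindromic primes, yet it has the shape of the twin prime problem, with the shift $n\mapsto n+2$ replaced by the reversal $n\mapsto\rho(n)$. For twin primes, progress has long been measured by the number of prime factors allowed in $p+2$. R\'enyi's method gave a bounded number, the Bombieri-Vinogradov theorem led to three, and Chen \cite{Chen} reached two.

The corresponding theory for digits is much younger. Its tools come largely from the work of Mauduit-Rivat \cite{MR} on digit sums of primes and of Maynard \cite{Maynard} on primes with a missing digit. For palindromes, Col \cite{Col} found almost-primes with $O(b)$ prime factors, and Tuxanidy-Panario \cite{TP} lowered this to six in all bases. Johnston-Kerr \cite{JK} found infinitely many square-free palindromes. Tuxanidy \cite{T} gave these an exponent of distribution $1/16$, and proposed studying wider classes of harmonic sums built from $\rho$. Bilinear sums of this kind are our subject.

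Dartyge-Martin-Rivat-Shparlinski-Swaenepoel \cite{DMRSS} showed in base $2$ that $n$ and $\rho(n)$ infinitely often have at most eight prime factors each. Bhowmik-Suzuki \cite{BS} and Dartyge-Rivat-Swaenepoel \cite{DRS} proved Siegel-Walfisz theorems for reversed primes, which Harm-Johnston \cite{HJ} refined and applied to additive questions. The closest approach to reversible primes known to us is the analogue of R\'enyi's theorem in \cite{DRS}: infinitely many primes satisfy $\Omega(\rho(p))\leq\Omega_b$, where
\[
\Omega_2=228,\qquad \Omega_{10}=1378,\qquad \Omega_b\leq 538.2\,b^2+O(b).
\]

\subsection{Main results}

\begin{thm}\label{thm:primes}
In every base $b\geq2$,
\[
\#\{b^{L-1}\leq p<b^L:\ \Omega(\rho(p))\leq 6\}\gg_b X/L^2.
\]
If $b\geq10^{100}$, the same holds with $\Omega(\rho(p))\leq3$.
\end{thm}

If neither number is required to be prime, we reach two factors on both sides.

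\begin{thm}\label{thm:semiprimes}
In every sufficiently large base $b$,
\[
\#\{b^{L-1}\leq n<b^L:\ \Omega(n)=2,\ \Omega(\rho(n))\leq 2\}\gg_b X/L^2.
\]
\end{thm}

Say that a set $\cB\subset[1,X)$ \emph{has exponent $\theta$} if, for some fixed $\sigma>0$,
\begin{equation}\label{eq:exponent}
\sum_{\substack{q\leq X^\theta\\ (q,m_b)=1}}\max_{a\in\Z}\bigg|\sum_{x\in\cB}\Big(\one_{\rho(x)\equiv a\,(q)}-\frac1q\Big)\bigg|\ll Xe^{-\sigma\sqrt L}.
\end{equation}

\begin{thm}\label{thm:BV}
The set of primes in a segment has every exponent $\theta<1/18$, uniformly in the segment. If $b\geq10^{100}$, it has every exponent $\theta<1/3-\eta_b$.
\end{thm}

The exponent in \cite{DRS} is about $1/\Omega_b$, so it tends to zero with growing $b$. (There the endpoint of the interval may also vary with $q$, which we do not need.) For integers with a suitably small prime factor, our exponent tends to $1/2$; see Proposition \ref{prop:rough}. Theorems \ref{thm:primes} and \ref{thm:semiprimes} follow from these estimates by Chen's switching principle \cite{Chen}. That switching produces three prime factors from exponents below $1/3$ was shown by Matom\"aki and Zuniga Alterman \cite{MZ}.

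We do not obtain the full analogue of Chen's theorem, a prime whose reversal has at most two prime factors. By this route it would require an exponent close to $1/2$ for the primes themselves.

\subsection{A window of digits}

In \cite{DRS} the Cauchy-Schwarz inequality is applied to bilinear sums of a single harmonic $e(a\rho(mn)/q)$. We keep the sums over $a$ and $q$ inside the square. The divisor bound then recovers, essentially without loss, the whole cost of the Fourier expansion, and any further saving suffices. This division of labour comes from the treatment of palindromes in \cite{TP}, also used in \cite{T}: two blocks of digits are estimated in mean square and a third gives the saving.

In a bilinear sum, separating two blocks of digits of $mn$ means fixing a carry of size $n$. For $n$ near $X^{1/3}$ there is room for only one such cut. We therefore extract the saving from the cut itself. The two blocks are joined by a matrix which depends on a short window of digits, and its operator norm is controlled by a Gowers norm. Gowers norms of digital functions were estimated by Konieczny \cite{K}, and applied to levels of distribution by Spiegelhofer \cite{S}.

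\subsection{A positive majorant}

In large bases we avoid cuts altogether. We dominate the Dirichlet kernel by a positive function which equals $1$ at the origin and has positive Fourier coefficients. Parseval's identity, used as in the Hardy-Littlewood majorant principle, then replaces the bilinear sum by a counting problem with non-negative weights. There the sum over $q$ is again removed by the divisor bound.

\section{Paper structure}

Section \ref{sec:prep} collects estimates for digital products. Section \ref{sec:translation} defines the Type I and Type II sums and passes to exponential sums. These are bounded for arbitrary bases in Section \ref{sec:all} and for large bases in Section \ref{sec:large}. Theorem \ref{thm:BV} is proved in Section \ref{sec:BV}, and Section \ref{sec:sieve} contains the sieve arguments.

\section{Preparatory lemmas}\label{sec:prep}

\begin{lem}[Completion]\label{lem:completion}
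There is a function $\Theta\geq0$ with $\int_0^1\Theta\ll L$ such that
\[
\Big|\sum_{x\in\cI}f(x)\Big|\leq\int_0^1\Theta(\beta)|\widehat f(\beta)|\,d\beta
\]
for all finitely supported $f$ and all progressions $\cI$ of difference $1$ or $b$ with at most $X$ terms.
\end{lem}

\begin{proof}
Use Parseval's identity and $\Theta(\beta)=\min(X,\|\beta\|^{-1})+\min(X,\|b\beta\|^{-1})$.
\end{proof}

For $R\geq2$, let $\cF(R)$ be the set of reduced fractions modulo $1$ with denominator $q\sim R$, $(q,m_b)=1$. For $0\leq j\leq L-2$ put
\[
\gamma_j=\gamma_j(\alpha)=(b^2-1)b^{L-2-j}\alpha,
\]
and call $j$ \emph{active} if $\|2\gamma_j\|\geq1/(2b)$. For an interval $J\subset[0,L)$ of positions, let $s_J(\alpha)$ be the number of active $j$ with $j,j+1\in J$.

\begin{lem}[Active positions]\label{lem:active}
Let $0<\epsilon\leq1/2$ and $2\leq R\leq X^{1/2}$. Let $I$ be an interval of positions with $b^{|I|}\geq RX^\epsilon$.

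(A) If $\log R\leq\sqrt L$, then $s_I(\alpha)\geq cL/\log R$ for all $\alpha\in\cF(R)$.

(B) If $R\geq b$, then $s_I(\alpha)\geq cL$ for all but $O(LR^{1-\epsilon/2})$ of the $\alpha\in\cF(R)$.
\end{lem}

\begin{proof}
Since $m_b$ is even, each map $\alpha\mapsto2\gamma_j(\alpha)$ permutes $\cF(R)$. In particular $\|2\gamma_j\|\geq1/R$. If $j$ is inactive, then $\|2\gamma_{j-1}\|=b\|2\gamma_j\|$. Hence runs of inactive positions have length $O(\log R)$, which gives (A).

For (B) put $K=\lfloor(1+\epsilon)\log_bR\rfloor<|I|$. In $I$ without its last position, choose disjoint blocks of length $K$ covering $\gg L$ positions. It suffices to show that, for small $\kappa>0$, only $O(R^{1-\epsilon/2})$ fractions have at most $\kappa K$ active positions in a given block.

Let $j$ be the last position of the block. Take $t\equiv2\gamma_j\pmod 1$ with $|t|\leq1/2$, and let $n_i$ be the integer nearest to $b^it$. Given $n_i$, there are at most $b+2$ possibilities for $n_{i+1}$, and $n_{i+1}=bn_i$ if $j-i$ is inactive. For small $\kappa$, the number of possible $n_K$ is therefore
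\[
\ll\sum_{i\leq\kappa K}\binom Ki(b+2)^i\ll b^{\epsilon K/4}\leq R^{\epsilon/2}.
\]
As $\cF(R)$ is $R^{-2}$-spaced, each value comes from $\ll1+R^2b^{-K}\ll R^{1-\epsilon}$ fractions.
\end{proof}

Define
\[
\phi(t)=\Big|\frac1b\sum_{0\leq d<b}e(dt)\Big|,\qquad G(t)=\Big(1+\frac{b^2}{16}\sin^2\pi t\Big)^{-1/2},
\]
and
\[
\Phi_J(\alpha,\xi)=\prod_{j\in J}\phi(t_j),\qquad t_j=\alpha b^{L-1-j}+\xi b^j.
\]
Thus $\Phi_J$ is the modulus of the mean of $e(\alpha\rho(x)+\xi x)$ over those $x$ whose digits vanish outside $J$. We write $\Phi=\Phi_{[0,L)}$. The comparison of consecutive phases in the next proof is standard; see \cite{Col,MR,DRS}.

\begin{lem}[Pointwise bound]\label{lem:pointwise}
For all real $\alpha,\xi$ and every interval $J$,
\[
\Phi_J(\alpha,\xi)\leq e^{-cs_J(\alpha)}\prod_{j\in J}G(t_j)\leq e^{-cs_J(\alpha)}.
\]
\end{lem}

\begin{proof}
We have $\sum_{h(b)}\phi(t+h/b)^2=1$. For $bt\notin\Z$, choose $h\not\equiv0\,(b)$ with $\|t+h/b\|\leq1/b$. Then
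\[
1\geq\phi(t)^2\Big(1+\frac{\sin^2\pi t}{\sin^2\pi(t+h/b)}\Big)\geq\phi(t)^2\Big(1+\frac{b^2}{\pi^2}\sin^2\pi t\Big).
\]
As $\pi^2<16$, we get $\phi(t)\leq G(t)e^{-c\|t\|^2}$ for all $t$. Now $bt_j-t_{j+1}=\gamma_j$, so $\max(\|t_j\|,\|t_{j+1}\|)\gg1$ for each active $j$.
\end{proof}

\begin{lem}[Window matrices]\label{lem:window}
Let $J=[k,k+l)\subset[0,L)$ and $Z=b^l$. Define $f_\alpha$ on $\Z/Z\Z$ by $f_\alpha(x)=e(\alpha\rho(b^kx))$ for $0\leq x<Z$. Let $g:\Z/Z\Z\to\mathbb C$ be $1$-bounded, $(n_1,b)=1$ and $r=n_2-n_1\neq0$. Then the matrix
\[
\mathsf K(u,v)=f_\alpha(u+vn_1)g(u+vn_2)\qquad(u,v\in\Z/Z\Z)
\]
has operator norm $\|\mathsf K\|\ll|r|^{1/8}Ze^{-cs_J(\alpha)}$.
\end{lem}

\begin{proof}
Write $\Delta_hf(x)=f(x+h)\overline{f(x)}$, and let $\E$ denote an average over $\Z/Z\Z$. We expand $\|\mathsf K\|^4\leq\operatorname{tr}((\mathsf K\mathsf K^*)^2)$ and substitute $x=u+vn_2$. The factors $g$ then do not depend on $v$, so
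\[
(\|\mathsf K\|/Z)^4\leq\E_{h_1,h_2,x}\big|\E_v\,\Delta_{h_1}\Delta_{h_2n_1}f_\alpha(x-vr)\big|.
\]
Since $n_1$ is invertible, Cauchy-Schwarz gives
\[
(\|\mathsf K\|/Z)^8\leq\E_v\,\E_{h_1,h_2,x}\Delta_{h_1}\Delta_{h_2}\Delta_{vr}f_\alpha(x).
\]
The inner average equals $\E_{h_2}|\E_x\Delta_{h_2}\Delta_{vr}f_\alpha(x)|^2\geq0$, and $vr$ takes each value at most $|r|$ times. Hence $(\|\mathsf K\|/Z)^8\leq|r|\Gamma$, where
\[
\Gamma=\E_{h_1,h_2,h_3,x}\Delta_{h_1}\Delta_{h_2}\Delta_{h_3}f_\alpha(x).
\]

We bound $\Gamma$ by a recursion over carries, in the spirit of \cite{K}. Read the digits of $x,h_1,h_2,h_3$ from the lowest upwards, indexing them by $J$. Take as state the eight carries in the sums $x+\omega\cdot h$, $\omega\in\{0,1\}^3$; each carry lies in $\{0,1,2,3\}$. To a block of positions attach the matrix whose entry at a pair of states is the sum, over the digit choices leading from the first state to the second, of probability times phase. Its rows have $\ell^1$-norm at most $1$, and $\Gamma$ is a row sum of the product of these matrices.

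Consider a block $\{j-2,j-1,j,j+1\}\subset J$ with $j$ active, and any incoming state. Compare two choices of its $16$ digits. In the first they all vanish. The second differs only in position $j$, where $(x,h_1,h_2,h_3)$ has digits $(b-2,1,1,1)$. For both choices the carries entering position $j$ vanish, as do those leaving the block. For the second, $x+\omega\cdot h$ has digits
\[
b-2+|\omega|-b\one_{|\omega|\geq2}\quad\text{and}\quad\one_{|\omega|\geq2}
\]
in positions $j$ and $j+1$. As $\sum_\omega(-1)^{|\omega|}\one_{|\omega|\geq2}=2$, the two phases have ratio $e(\pm2\gamma_j)$. Every row of the matrix of this block thus has $\ell^1$-norm at most
\[
1-b^{-16}\big(2-|1+e(2\gamma_j)|\big)\leq e^{-c}.
\]
There are at least $s_J(\alpha)/4-1$ disjoint such blocks, so $\Gamma\ll e^{-cs_J(\alpha)}$.
\end{proof}

\begin{lem}[$L^1$-bound]\label{lem:L1}
For $E\geq1$ and all real $\alpha,\beta$,
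\[
\sum_{d\sim E}\sideset{}{^*}\sum_{h(d)}\Phi(\alpha,h/d+\beta)\ll E^{13/15}+E^2X^{-17/30}.
\]
\end{lem}

\begin{proof}
We claim that, uniformly in real $\beta_j$,
\begin{equation}\label{eq:L1}
\int_0^1\prod_{j<k}\phi(\beta_j+b^j\xi)\,d\xi\ll b^{-17k/30}.
\end{equation}
The integrand is $|P|$ for a trigonometric polynomial $P$ of degree less than $b^k$. By the Sobolev-Gallagher and Bernstein inequalities, its sum over $E^{-2}$-spaced points is at most $E^2\|P\|_1+\|P'\|_1\ll(E^2+b^k)\|P\|_1$. The lemma follows on taking $k\leq L$ with $b^k\asymp\min(E^2,X)$.

To prove \eqref{eq:L1}, put
\[
\Psi_i=\sup_{\beta_0,\dots,\beta_{i-1}}\sum_{h(b^i)}\prod_{j<i}\phi(\beta_j+hb^{j-i}).
\]
The substitution $\xi=(\xi'+h)/b^i$ removes $i$ factors from the integral at the price of a factor $b^{-i}\Psi_i$. So it suffices that $\Psi_i\leq b^{13i/30}$ for some $i$. Let $g(t)=\sum_{h(b)}\phi(t+h/b)$.

\emph{Bases $b\geq5$.} By \cite[Lemme 14]{MR},
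\[
\Psi_1=\max g=\frac1b\sum_{0\leq h<b}\csc\frac{\pi(2h+1)}{2b}\leq\frac{2}{b\sin(\pi/2b)}+\frac2\pi\log\frac{2b}\pi.
\]
For $b=5$ the exact value is below $1.99<5^{13/30}$. For $b\geq6$ the last expression is below $1.29+\frac2\pi\log\frac{2b}\pi<b^{13/30}$.

\emph{Base $3$.} By Cauchy-Schwarz, $\Psi_2^2\leq\sup_t\sum_{i=0}^2g(t+i/9)^2$. Here $g$ has period $1/3$, and $g(1/2+x/2\pi)=(1+4\cos x)/3$ for $|x|\leq\pi/3$. The three points correspond to $x$ and $x\pm2\pi/9$ with $|x|\leq\pi/9$. Hence
\[
\Psi_2^2\leq3+\tfrac89\big(2+2\cos\tfrac{2\pi}9+2\cos\tfrac{4\pi}9\big)<6.45<3^{26/15}.
\]

\emph{Base $2$.} Put $g_i=g(\beta_0+i/8)$, so that $g_i^2=1+|\sin(2\pi\beta_0+i\pi/4)|$. By Cauchy-Schwarz, $\Psi_3^2\leq\sup(P_0^2+P_1^2)$, where
\[
P_i=g_i|\cos(\psi+i\pi/4)|+g_{i+2}|\sin(\psi+i\pi/4)|,\qquad\psi=\pi\beta_1.
\]
There are $u_0,u_1\geq0$ with $u_0+u_1=\pi/4$ such that
\[
A_i:=\frac{g_i^2+g_{i+2}^2}2=1+\frac{\cos u_i}{\sqrt2},\qquad B_i:=\frac{|g_i^2-g_{i+2}^2|}2=\frac{\sin u_i}{\sqrt2}.
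\]
Using $g_ig_{i+2}\leq A_i$, and then the triangle inequality in $\mathbb R^2$, we find
\begin{align*}
P_0^2+P_1^2&\leq A_0+A_1+(A_0+B_1)|\sin2\psi|+(A_1+B_0)|\cos2\psi|\\
&\leq2+\sqrt2\cos\tfrac\pi8+\sqrt2+\sqrt{1+\sin(u_0+u_1)}<6.03<2^{13/5}.
\end{align*}

\emph{Base $4$.} Here $\phi(t)=|\cos\pi t\cos2\pi t|$, so \eqref{eq:L1} follows from base $2$.
\end{proof}

\section{Translation to exponential sums}\label{sec:translation}

Let $Q\leq X^{1/2}$. A \emph{test function of level $Q$} is a function
\[
W(x)=\sum_{\substack{q\leq Q\\(q,m_b)=1}}\lambda_q\Big(\one_{\rho(x)\equiv a_q\,(q)}-\frac1q\Big),\qquad|\lambda_q|\leq1.
\]
The left side of \eqref{eq:exponent} is $\sum_{x\in\cB}W(x)$ for some $W$ of level $X^\theta$. As $\rho$ permutes $[0,X)$,
\begin{equation}\label{eq:W2}
\sum_{0\leq x<X}|W(x)|^2\ll XL^2+\sum_{q,q'\leq Q}\frac X{[q,q']}\ll XL^3.
\end{equation}

Given $D,N\leq X$ and complex numbers $|z_n|\leq1$, define
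\[
S_{\rm I}(W)=\sum_{d\leq D}\max_{\cI}\bigg|\sum_{\substack{x\in\cI\\ d\mid x}}W(x)\bigg|,\qquad
S_{\rm II}(W)=\sum_{m\leq2X/N}\max_{\cI}\bigg|\sum_{\substack{n\sim N\\ mn\in\cI}}z_nW(mn)\bigg|,
\]
where $\cI$ runs over segments. Both are seminorms, and both are $\ll XL\|W\|_\infty$. We call such a sum \emph{negligible at level $Q$} if it is $\ll Xe^{-\sigma\sqrt L}$ for all test functions of level $Q$. For given $R$ put
\[
T=\max_{1\leq n\leq X^2}\tau_R(n),\qquad\text{so that}\quad T\leq\min(R,X^{o(1)}).
\]

\begin{prop}\label{prop:reduction}
Let $S$ be $S_{\rm I}$ or $S_{\rm II}$, and fix $0<\epsilon\leq1/2$. Suppose that for each $2\leq R\leq Q$ there is an interval $I$ of positions, with $b^{|I|}\geq RX^\epsilon$, such that
\begin{equation}\label{eq:goal}
S(w)\ll X(LT)^{O(1)}e^{-cs}
\end{equation}
for all $0\leq s\leq L$ and all functions
\begin{equation}\label{eq:w}
w(x)=\frac1R\sum_{\substack{\alpha\in\cF(R)\\ s_I(\alpha)\geq s}}\lambda_\alpha e(\alpha\rho(x)),\qquad|\lambda_\alpha|\leq1.
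\end{equation}
Then $S$ is negligible at level $Q$.
\end{prop}

\begin{proof}
Expand $W$ in additive characters. The zero frequency cancels, and a reduced fraction with denominator $q$ receives a coefficient $O(L/q)$. At the cost of a factor $L^2$, it suffices to treat sums \eqref{eq:w} without the condition on $s_I(\alpha)$.

Let $c_0>0$ be small. If $R\leq e^{c_0\sqrt L}$, Lemma \ref{lem:active}(A) shows that the condition holds automatically with $s=c\sqrt L/c_0$. Since $T\leq R$, the bound \eqref{eq:goal} suffices for small $c_0$. For larger $R$ take $s=cL$, so that \eqref{eq:goal} saves a power of $X$. By Lemma \ref{lem:active}(B), the omitted fractions contribute $\ll XL^2R^{-\epsilon/2}$.
\end{proof}

\section{Arbitrary bases}\label{sec:all}

\begin{prop}\label{prop:all}
Let $b\geq2$ and fix a small $\epsilon>0$.

(A) $S_{\rm I}$ is negligible at level $Q$ if $D\leq X^{1/2+1/90}$ and $Q\leq X^{1/18-\epsilon}$.

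(B) $S_{\rm II}$ is negligible at level $Q$ if $N\geq X^\epsilon$ and $N^2Q^5\leq X^{1-2\epsilon}$.
\end{prop}

In both parts we verify \eqref{eq:goal}. Sums over $\alpha$ run over the fractions in \eqref{eq:w}.

\subsection{The Type I sum}

Choose disjoint intervals of positions $I,J_1,J_2$ with
\[
RX^\epsilon\leq b^{|I|}\ll RX^\epsilon,\qquad b^{|J_1|}=b^{|J_2|}=Y\asymp(X^{1-\epsilon}/R)^{1/2}.
\]
Apply Lemma \ref{lem:completion}, detect $d\mid x$ by additive characters, and reduce the fractions. This gives
\[
S_{\rm I}(w)\ll XL^3\sup_{\beta,\ 1\leq E\leq D}\frac{\Sigma}{ER},\qquad\Sigma=\sum_\alpha\sum_{d\sim E}\sideset{}{^*}\sum_{h(d)}\Phi(\alpha,h/d+\beta).
\]
If $ER>Y$, then $E\gg X^{(1-\epsilon)/2}R^{-3/2}$, and Lemma \ref{lem:L1} yields
\[
\frac\Sigma{ER}\ll RE^{-2/15}+ERX^{-17/30}\ll R^{6/5}X^{-(1-\epsilon)/15}+X^{-\epsilon}\ll X^{-\epsilon}.
\]
If $ER\leq Y$, we use $\Phi\leq e^{-cs}(\Phi_{J_1}^2+\Phi_{J_2}^2)$, which follows from Lemma \ref{lem:pointwise}. Extend the sums to all numerators and expand the square. By orthogonality,
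\[
\frac1{ER}\sum_{\alpha,d,h}\Phi_{J_i}^2\leq\frac1{Y^2}\sum_{x,x'}\tau_R(\rho(x)-\rho(x'))\,\tau_E(x-x')\ll\frac{ER}Y+TL^{O(1)}.
\]
Here $x,x'$ run over $b^k\{0,\dots,Y-1\}$ with $k=\min J_i$, and we used $\tau(b^k)\ll L^{O(1)}$. This proves (A).

\subsection{The Type II sum}

Let $I$ consist of the positions $j$ with $NR^2\leq b^j\leq X/(bNR^2)$. Then $b^{|I|}\gg X/(N^2R^4)$, so $b^{|I|}\geq RX^\epsilon$. Divide $I$ into $O(1)$ intervals $J$ with $b^{|J|}\leq N$. Each $\alpha$ satisfies $s_J(\alpha)\geq cs-1$ for one of them. After splitting $w$, we may assume that one interval $J=[k,k+l)$ serves for all $\alpha$.

Put $Z=b^l$, and let $M\leq X$ be the least power of $b$ exceeding $2X/N$. Since $J\subset I$,
\begin{equation}\label{eq:room}
M_0:=b^k/N\geq R^2,\qquad M_1:=M/(b^kZ)\geq R^2.
\end{equation}
For $n_1,n_2\sim N$ coprime to $b$, put $r=n_2-n_1$ and
\[
C(n_1,n_2)=\sum_{0\leq m<M}w(mn_1)\overline{w(mn_2)}.
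\]
We shall show that
\begin{equation}\label{eq:corr}
C(n_1,n_2)\ll MLT^2\big(\one_{r=0}+r^2e^{-cs}\big).
\end{equation}

Assume this for now. Remove the condition $mn\in\cI$ by applying Lemma \ref{lem:completion} to the $n$-sum, retaining its consequence $(n,b)=1$. Divide the range of $n$ into intervals of length $H$, where $1\leq H\leq N$. Cauchy-Schwarz in $m$ and in these intervals gives
\[
S_{\rm II}(w)^2\ll\frac{L^2X}H\sum_{|n_1-n_2|\leq H}|C(n_1,n_2)|\ll X^2L^3T^2\big(H^{-1}+H^2e^{-cs}\big).
\]
The choice $H=e^{cs/3}$, which is at most $N$ for small $c$, proves \eqref{eq:goal}.

\subsection{Proof of \eqref{eq:corr}}

Write $m=m_0+b^kv+b^kZm_1$ with $0\leq m_0<b^k$, $0\leq v<Z$ and $0\leq m_1<M_1$. Define integers $u,y_1,y_2$ by
\begin{equation}\label{eq:carry}
\lfloor m_0n_i/b^k\rfloor=u+y_i\quad(i=1,2),\qquad 0\leq u<Z,\qquad Z\mid y_1.
\end{equation}
Then $0\leq y_1\leq N$ and $|y_2-y_1|\leq|r|$, so there are $\ll(1+|r|)N/Z$ pairs $y=(y_1,y_2)$. For given $y,u$, the set $\mathcal M(y,u)$ of $m_0$ satisfying \eqref{eq:carry} has $O(M_0)$ elements. We have
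\[
\lfloor mn_i/b^k\rfloor=u+vn_i+y_i+Zm_1n_i.
\]
Thus the digits of $mn_i$ below $J$ are those of $m_0n_i\bmod b^k$. The digits in $J$ are those of $u+vn_i+y_i\bmod Z$. The digits above $J$ are those of $m_1n_i+\kappa_i$, where
\[
\kappa_i=\Big\lfloor\frac{u+vn_i+y_i}Z\Big\rfloor=\Big\lfloor\frac{vn_i+y_i}Z\Big\rfloor+\delta_i,\qquad\delta_i\in\{0,1\}.
\]
For given $y$, $v$ and $\delta=(\delta_1,\delta_2)$, the corresponding $u$ form an interval $\mathcal U(y,\delta,v)$. Since $\rho$ is additive over disjoint blocks of digits,
\begin{equation}\label{eq:AKB}
\sum_{m<M}e\big(\alpha_1\rho(mn_1)-\alpha_2\rho(mn_2)\big)=\sum_{y,\delta}\ \sum_{v<Z}\ \sum_{u\in\mathcal U(y,\delta,v)}A(u)\mathsf K(u,v)B(v),
\end{equation}
where
\begin{align*}
A(u)&=\sum_{m_0\in\mathcal M(y,u)}e\big(\alpha_1\rho(m_0n_1\bmod b^k)-\alpha_2\rho(m_0n_2\bmod b^k)\big),\\
\mathsf K(u,v)&=f_{\alpha_1}(u+vn_1)\overline{f_{\alpha_2}(u+vn_2+y_2)},\\
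B(v)&=\sum_{m_1<M_1}e\big(\alpha_1\rho(b^kZ(m_1n_1+\kappa_1))-\alpha_2\rho(b^kZ(m_1n_2+\kappa_2))\big).
\end{align*}

Fourier inversion in $u$ writes the indicator of $\mathcal U(y,\delta,v)$ as $\int_0^1e(\beta u)\chi_v(\beta)\,d\beta$, with $|\chi_v|\leq\Theta$. So the sum over $u,v$ in \eqref{eq:AKB} is $\ll L\|\mathsf K\|\|A\|_2\|B\|_2$.

As $(n_1n_2,b)=1$ and $M\leq X$, both $A(u)$ and $B(v)$ have the form
\[
\sum_{t\in\mathcal T}e(\alpha_1\psi_1(t)-\alpha_2\psi_2(t)),
\]
with injective maps $\psi_i:\mathcal T\to[0,X)\cap\Z$ which do not depend on $\alpha_1,\alpha_2$. Sum the squared modulus of such an expression over $\alpha_1,\alpha_2$, and extend to all numerators. By orthogonality the result is at most
\[
R^2\sum_{t,t'\in\mathcal T}\prod_{i=1,2}\tau_R(\psi_i(t)-\psi_i(t'))\leq R^4|\mathcal T|+R^2T^2|\mathcal T|^2.
\]
By \eqref{eq:room} and Cauchy-Schwarz, it follows that
\[
\sum_{\alpha_1,\alpha_2}\|A\|_2\|B\|_2\ll ZR^2T^2M_0M_1=R^2T^2M/N.
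\]
Summing over $y,\delta$, we obtain
\[
C(n_1,n_2)\ll(1+|r|)MLT^2\max\|\mathsf K\|/Z.
\]
For $r=0$ use $\|\mathsf K\|\leq Z$, and for $r\neq0$ use Lemma \ref{lem:window}. This proves \eqref{eq:corr} and Proposition \ref{prop:all}.

\section{Large bases}\label{sec:large}

\begin{prop}\label{prop:large}
Suppose $\eta<1/4$ and $Q\leq X^{1/2}$.

(A) $S_{\rm I}$ is negligible at level $Q$ if $DQ\leq X^{1-\eta}$.

(B) $S_{\rm II}$ is negligible at level $Q$ if $X^{2\eta}\leq N\leq X^{1/2}$ and $NQ^2\leq X^{1-2\eta}$.
\end{prop}

We verify \eqref{eq:goal} with $I=[0,L)$. In this section we set $w=0$ outside $[0,X)$, which changes neither sum.

\subsection{The majorant}

With $a=b^2/16$,
\[
G(t)=(1+a)^{-1/2}\Big(1-\frac a{1+a}\cos^2\pi t\Big)^{-1/2}
\]
is a power series in $\cos^2\pi t$ with positive coefficients. It is real-analytic and $G(0)=1$. Its Fourier coefficients therefore form a probability distribution on $\Z$ with exponential decay. Let $k_0,\dots,k_{L-1}$ be independent random integers with this distribution, and put
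\[
U=\sum_jk_jb^j,\qquad V=\sum_jk_jb^{L-1-j}.
\]
Define non-negative functions on $\Z$ by
\[
\nu(x)=X\,\mathbb P(U=x),\qquad w^\sharp(x)=X\,\E\big(\tau_R(V)\one_{U=x}\big).
\]
Then $\widehat\nu=XG_L$, where $G_k(\xi)=\prod_{j<k}G(b^j\xi)$, and
\[
\widehat{w^\sharp}(\xi)=X\sum_{q\leq R}\frac1q\sum_{h(q)}\prod_{j<L}G\Big(\frac hqb^{L-1-j}+\xi b^j\Big).
\]
All terms here are positive. So Lemma \ref{lem:pointwise} gives
\begin{equation}\label{eq:majorant}
|\widehat w(\xi)|\leq\frac XR\sum_\alpha\Phi(\alpha,\xi)\leq e^{-cs}\,\widehat{w^\sharp}(\xi).
\end{equation}

The next lemma is of the same kind as the large sieve and hybrid bounds in \cite{Maynard}.

\begin{lem}[Averages of $\widehat\nu$]\label{lem:nu}
We have $\int_0^1\widehat\nu\leq X^\eta$. For $E\geq1$,
\begin{equation}\label{eq:farey}
\sum_{d\leq E}\sideset{}{^*}\sum_{h(d)}\widehat\nu(h/d)\ll XE^{2\eta}+E^2X^\eta.
\end{equation}
If also $Y\geq1$ and $E^2Y\ll X$, then
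\begin{equation}\label{eq:hybrid}
\sum_{d\leq E}\sideset{}{^*}\sum_{h(d)}\int_{|\beta|\leq Y/X}\widehat\nu(h/d+\beta)\,d\beta\ll(E^2Y)^\eta.
\end{equation}
\end{lem}

\begin{proof}
Since $G(t)\leq\min(1,2/(b\|t\|))$,
\[
\sum_{h(b)}G(t+h/b)\leq6+\sum_{3\leq i\leq b/2}\frac4i\leq5\log b=b^\eta.
\]
As in the proof of \eqref{eq:L1}, this gives $\int_0^1G_k\leq b^{(\eta-1)k}$. Also $(\log G_k)'\ll b^k$, so $G_k$ varies by a bounded factor on intervals of length $O(b^{-k})$. Hence, for $b^k\ll E^2$,
\[
\sum_{d\leq E}\sideset{}{^*}\sum_{h(d)}\ \sup_{|\beta|\ll b^{-k}}G_k(h/d+\beta)\ll E^2b^{(\eta-1)k}.
\]
Taking $k\leq L$ with $b^k\asymp\min(E^2,X)$ gives \eqref{eq:farey}. For \eqref{eq:hybrid} choose $k+l\leq L$ with $b^k\asymp E^2$ and $b^l\asymp Y$. Then $G_L(\xi)\leq G_k(\xi)G_l(b^{L-l}\xi)$. Bound the first factor by its supremum over $\beta$. The second is integrated over $O(1)$ periods and contributes $\ll Y^\eta/X$.
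\end{proof}

Since $V$ has the same distribution as $U$, we have $\mathbb P(V=0)=\int_0^1G_L\leq X^{\eta-1}$. Also $\mathbb P(\max|k_j|>L^2)\ll X^{-1}$. Outside these two events, $\tau_R(V)\leq T$ and $|U|\leq L^2X$. Therefore
\begin{equation}\label{eq:split}
w^\sharp(x)\leq T\nu(x)\one_{|x|\leq L^2X}+w_0(x),\qquad w_0\geq0,\qquad\sum_xw_0(x)\ll RX^\eta.
\end{equation}

\subsection{The Type I sum}

By \eqref{eq:majorant}, for every $\beta$,
\[
\Big|\sum_{d\mid x}w(x)e(\beta x)\Big|\leq\frac{e^{-cs}}d\sum_{h(d)}\widehat{w^\sharp}(h/d+\beta)\leq e^{-cs}\sum_{d\mid x}w^\sharp(x),
\]
the outer sums being over $x$. Lemma \ref{lem:completion} and \eqref{eq:split} give
\[
S_{\rm I}(w)\ll Le^{-cs}\bigg(T\sum_{d\leq D}\frac1d\sum_{h(d)}\widehat\nu(h/d)+DRX^\eta\bigg).
\]
After reducing the fractions, \eqref{eq:farey} bounds the double sum by $O(L^2(X+DX^\eta))$. This proves (A).

\subsection{The Type II sum}

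For $f\in\ell^1(\Z)$, the function $m\mapsto f(mn)$ has Fourier transform $n^{-1}\sum_{h(n)}\widehat f((\xi+h)/n)$. Thus the domination \eqref{eq:majorant} survives dilation and summation over $n$. By Parseval's identity, for any $|z_n|\leq1$,
\begin{equation}\label{eq:parseval}
\sum_{m\in\Z}\Big|\sum_{n\sim N}z_nw(mn)\Big|^2\leq e^{-2cs}\sum_{m\in\Z}\Big(\sum_{n\sim N}w^\sharp(mn)\Big)^2.
\end{equation}
We insert \eqref{eq:split}. The function $w_0$ contributes $\ll(NRX^\eta)^2\leq XN$ to the last sum. With $M=2L^2X/N$, we claim that
\begin{equation}\label{eq:nuII}
\sum_{|m|\leq M}\Big(\sum_{n\sim N}\nu(mn)\Big)^2\ll L^2XN.
\end{equation}
Given this, Lemma \ref{lem:completion}, Cauchy-Schwarz and \eqref{eq:parseval} show that $S_{\rm II}(w)\ll XL^2Te^{-cs}$, which proves (B).

By Minkowski's inequality, the square root of the left side of \eqref{eq:nuII} is at most $\int_0^1\widehat\nu(\xi)\Xi(\xi)^{1/2}\,d\xi$, where
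\[
\Xi(\xi)=\sum_{|m|\leq M}\min(N,\|m\xi\|^{-1})^2.
\]
If $|\xi-h/d|\leq d^{-2}$ and $(h,d)=1$, the usual division into blocks of length $d$ gives
\begin{equation}\label{eq:vino}
\Xi(\xi)\ll\Big(\frac Md+1\Big)(N^2+Nd)\ll L^2XN\Big(\frac1d+\frac1N+\frac dX\Big).
\end{equation}
By Dirichlet's theorem, $\xi=h/d+\beta$ with $(h,d)=1$, $d\leq X^{1/2}$ and $|\beta|\leq1/(dX^{1/2})$. Put $B=d\max(1,X|\beta|)\leq X^{1/2}$. Then
\[
\Xi(\xi)\ll L^2XN(B^{-1}+N^{-1}).
\]
For $X|\beta|\leq1$ this is \eqref{eq:vino}. Otherwise choose a reduced fraction $h'/d'$ with $d'\leq2/(d|\beta|)$ and $|\xi-h'/d'|\leq d|\beta|/(2d')$. It differs from $h/d$, and $d^2|\beta|\leq1$, so $1/(dd')\leq|\beta|+1/(2dd')$. Hence $d'\asymp X/B$, and we apply \eqref{eq:vino} with $d'$.

Now divide dyadically into $d\sim E$ and $\max(1,X|\beta|)\sim Y$, noting that $E^2Y\ll X$. Lemma \ref{lem:nu} yields
\[
\int_0^1\widehat\nu\,\Xi^{1/2}\ll L(XN)^{1/2}\bigg(\frac{X^\eta}{N^{1/2}}+\sum_{E,Y}\frac{(E^2Y)^\eta}{(EY)^{1/2}}\bigg).
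\]
The bracket is bounded because $N\geq X^{2\eta}$ and $\eta<1/4$. This proves \eqref{eq:nuII} and Proposition \ref{prop:large}.

\section{Proof of Theorem \ref{thm:BV}}\label{sec:BV}

Take $\delta=1/200$ for the first assertion, and $\delta=2\eta<1/16$ for the second. By Propositions \ref{prop:all} and \ref{prop:large} respectively, $S_{\rm I}$ and $S_{\rm II}$ are negligible at level $X^\theta$ in the ranges
\[
D\leq2X^{1/2+2\delta},\qquad X^\delta\leq N\leq2X^{1/3}.
\]
They remain negligible when the outer variable is weighted by a fixed power of $\tau$. This follows from Cauchy-Schwarz, since \eqref{eq:W2} gives
\[
\sum_{1\leq x<X}\tau(x)^{O(1)}|W(x)|\ll XL^{O(1)}.
\]

By \eqref{eq:W2}, proper prime powers may be ignored. By partial summation, it then suffices to show $\sum_{x\in\cI}\Lambda(x)W(x)\ll Xe^{-\sigma\sqrt L}$ for all segments $\cI$. Heath-Brown's identity \cite{HB} states that, for $x<X$,
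\[
\Lambda(x)=\sum_{j=1}^3(-1)^{j-1}\binom3j\sum_{\substack{n_1\cdots n_{2j}=x\\ n_{j+1},\dots,n_{2j}\leq X^{1/3}}}(\log n_1)\,\mu(n_{j+1})\cdots\mu(n_{2j}).
\]
Divide the variables into ranges $n_i\sim N_i$. If some $N_i$ lies in $[X^\delta,2X^{1/3}]$, we have a Type II sum with $n=n_i$.

Otherwise, call $n_i$ large if $N_i>2X^{1/3}$. There are at most two large variables, their coefficients are $1$ or $\log$, and the other variables are below $X^\delta$. If none is large, then $x\leq X^{6\delta}$ and \eqref{eq:W2} suffices. If one is large, the product $d$ of the others is at most $X^{5\delta}$. If two are large, let $n_i$ be the one with greater $N_i$, and let $d$ be the product of all the others. Then $d\leq2X^{4\delta}n_i$ and $dn_i<X$. In both cases $d\leq2X^{1/2+2\delta}$, and partial summation leaves a Type I sum. This proves the theorem. \qed

\medskip
For switching we need the following companion result.

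\begin{prop}\label{prop:rough}
Fix $0<t_0<t_1<1/2$. Let $\cI$ be a segment and $\mathcal M$ any set of integers greater than $1$. Then
\[
\{pm\in\cI:\ X^{t_0}\leq p<X^{t_1},\ m\in\mathcal M,\ p\leq P^-(m)\}
\]
has every exponent $\theta<(1-2t_1)/5$. If $t_0\geq2\eta$, it has every exponent $\theta<(1-t_1)/2-\eta$.
\end{prop}

\begin{proof}
Each element has exactly one such representation. For fixed $m$, the condition $p\leq P^-(m)$ only shortens the segment containing $pm$. So the sum of $W$ over the set is bounded by $O(L)$ Type II sums with $X^{t_0}\leq N\leq2X^{t_1}$. Apply Proposition \ref{prop:all}(B) or \ref{prop:large}(B).
\end{proof}

\section{Proofs of Theorems \ref{thm:primes} and \ref{thm:semiprimes}}\label{sec:sieve}

\subsection{Sieve setup}

Let $\cI_0$ be the segment of $L$-digit integers whose first and last digits are $1$. Then $\rho$ is an involution of $\cI_0$. It preserves coprimality to $m_b$, because $\rho(x)\equiv b^{L-1}x\pmod{b^2-1}$. Put
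\[
Y=\frac X{b\varphi(b)\log X},\qquad\mathfrak v=\frac{m_b}{\varphi(m_b)\log X},\qquad\text{so that}\quad\mathfrak vY\asymp\frac X{L^2}.
\]
The segment $\cI_0$ contains $(1+o(1))Y$ primes.

Suppose $\cB\subset\cI_0$ consists of integers coprime to $m_b$ and has exponent $\theta$. We apply the linear sieve \cite[Chapter 12]{FI} to $\rho(\cB)$, with density $1/p$ at the primes $p\nmid m_b$. For fixed $u\geq1/\theta$ it gives, up to an error $o(\mathfrak v|\cB|+\mathfrak vY)$,
\begin{equation}\label{eq:sieve}
ue^{-\gamma}f(u\theta)\,\mathfrak v|\cB|\leq\#\{x\in\cB:P^-(\rho(x))\geq X^{1/u}\}\leq ue^{-\gamma}F(u\theta)\,\mathfrak v|\cB|.
\end{equation}
Here $\gamma$ is Euler's constant. With $\kappa(s)=\int_2^{s-1}\log(v-1)\frac{dv}v$ for $s\geq3$, and $\kappa(s)=0$ for $s\leq3$, one has
\[
F(s)=\frac{2e^\gamma}s(1+\kappa(s)),\qquad f(s)=\frac{2e^\gamma}s\int_1^{s-1}\frac{1+\kappa(t)}t\,dt,
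\]
for $1\leq s\leq5$ and $2\leq s\leq6$ respectively. The choice $u=2/\theta$ gives
\begin{equation}\label{eq:switch}
\#\{x\in\cB:\rho(x)\text{ is prime}\}\leq\frac2\theta\,\mathfrak v|\cB|,
\end{equation}
up to the same error.

We shall also sift the numbers $\rho(x)/p$, over those $x\in\cB$ with $p\mid\rho(x)$, and sum over primes $p=X^t$ with $t$ in a compact subset of $(0,\theta)$. The same bounds then hold with $|\cB|/p$ in place of $|\cB|$ and $\theta-t$ in place of $\theta$, as each modulus in \eqref{eq:exponent} is used $O(1)$ times.

\subsection{Proof of Theorem \ref{thm:primes}}

By the prime number theorem modulo $b$ and decomposition by the least prime factor, for fixed $u>k$,
\[
\#\{x\in\cI_0:P^-(x)\geq X^{1/u},\ \Omega(x)\geq k\}=(C_k(u)+o(1))Y.
\]
Here $C_1(u)=u\omega(u)$ with $\omega$ Buchstab's function, and $C_{k+1}(u)=\int_k^{u-1}C_k(t)\frac{dt}t$. On $[2,3]$ we have $\omega(t)=(1+\log(t-1))/t\leq0.5672$, and this bound extends to all $t\geq2$ by $(t\omega(t))'=\omega(t-1)$. Subtracting primes and products of two primes, we get
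\[
\frac{C_3(t)}t\leq h(t):=0.5672-\frac{1+\log(t-1)}t\qquad(t\geq3).
\]
In particular
\[
C_4(9)\leq\int_3^8h(t)\,dt<0.54.
\]
Four steps of the recursion express $C_7(u)$ as the integral of $C_3(t)/(t\,t_1t_2t_3)$ over
\[
t\geq3,\qquad t+1\leq t_1\leq t_2-1\leq t_3-2\leq u-3.
\]
Replacing $t_2,t_3$ in the denominator by $t_2-1,t_3-2$ gives
\[
C_7(u)\leq\frac16\int_3^{u-4}h(t)\log^3\frac{u-3}{t+1}\,dt.
\]
Numerical integration gives about $2.15$ for $u=54$ and $0.08$ for $u=20$. We use only $C_7(54)<2.2$ and $C_7(20)<0.1$.

\emph{Arbitrary bases.} Apply \eqref{eq:sieve} to the primes of $\cI_0$, with $u=54$ and $\theta$ close to $1/18$. Since $36\log2>24.95$, at least $24.9\,\mathfrak vY$ of them satisfy $P^-(\rho(p))\geq X^{1/54}$. We must discard those with $\Omega(\rho(p))\geq7$.

For such a prime, $x=\rho(p)$ lies in $\cI_0$, has at least seven prime factors and has a prime reversal. Divide the $x\in\cI_0$ with $\Omega(x)\geq7$ and $P^-(x)\geq X^{1/54}$ into two sets, according to
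\[
X^{1/54}\leq P^-(x)<X^{1/20}\qquad\text{or}\qquad X^{1/20}\leq P^-(x)<X^{1/7}.
\]
By Proposition \ref{prop:rough}, these have all exponents below $9/50$ and $1/7$ respectively. Since
\[
\tfrac{100}9\big(C_7(54)-C_7(20)\big)+14\,C_7(20)<24.74,
\]
the bound \eqref{eq:switch} shows that at most $24.8\,\mathfrak vY$ primes are discarded. At least $0.1\,\mathfrak vY$ remain.

\emph{Bases $b\geq10^{100}$.} Now Theorem \ref{thm:BV} allows $\theta=3/10$. Take $u=9$. Since $\frac{20}3\log1.7>3.53$, at least $3.5\,\mathfrak vY$ primes of $\cI_0$ satisfy $P^-(\rho(p))\geq X^{1/9}$. The set of $x\in\cI_0$ with $P^-(x)\geq X^{1/9}$ and $\Omega(x)\geq4$ has exponent $1/3<3/8-\eta$, by Proposition \ref{prop:rough} with $t_0=1/9$ and $t_1=1/4$. As $6C_4(9)<3.24$, at most $3.3\,\mathfrak vY$ primes are discarded. \qed

\subsection{Proof of Theorem \ref{thm:semiprimes}}

We use the weights of Chen \cite{Chen}. Let $b$ be large, so that $\eta$ is small. The constants in the terms $O(\eta)$ below are absolute, provided $L$ is large in terms of $b$. Put
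\begin{align*}
\cB&=\{p_1p_2\in\cI_0:\ X^{2\eta}\leq p_1<X^{3\eta}\},\\
\mathcal C&=\{p_1p_2p_3\in\cI_0:\ X^{1/10}\leq p_1<X^{1/3}\leq p_2\leq p_3\}.
\end{align*}
Then $|\cB|=(1+O(\eta))Y\log\frac32$, and $\cB$ has exponent $1/2-3\eta$ by Proposition \ref{prop:rough}. To each $x\in\cB$ with $P^-(\rho(x))\geq X^{1/10}$ attach the weight
\[
1-\tfrac12\#\{p<X^{1/3}:p\mid\rho(x)\}-\tfrac12\one_{\rho(x)\in\mathcal C}.
\]
The weight is at most $1$. It is not positive when $\rho(x)$ is square-free with at least three prime factors, and only $O(X^{9/10})$ of these $\rho(x)$ fail to be square-free. Write the total weight as $(S_1-\frac12S_2-\frac12S_3)\,\mathfrak v|\cB|$, corresponding to its three terms. It suffices to bound the bracket below by a positive constant.

By \eqref{eq:sieve},
\begin{align*}
S_1&\geq4\log4+4\int_3^4\kappa(s)\frac{ds}s-O(\eta),\\
S_2&\leq\int_{1/10}^{1/3}10e^{-\gamma}F(5-10t)\frac{dt}t+O(\eta)\\
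&=4\log8+4\int_3^4\kappa(s)\Big(\frac1s+\frac1{5-s}\Big)ds+O(\eta).
\end{align*}
On $[3,4]$ we have $\kappa(s)\leq(s-3)^2/4$ and $\frac1{5-s}-\frac1s\leq\frac34$. Hence
\[
S_1-\tfrac12S_2\geq2\log2-\tfrac18-O(\eta)\geq1.26-O(\eta).
\]

For $S_3$ we count the $y\in\mathcal C$ with $\rho(y)\in\cB$. Divide $[1/10,1/3)$ into intervals $[t,t')$ of length at most $\eta$, and let $\mathcal C_t$ be the part of $\mathcal C$ with $X^t\leq p_1<X^{t'}$. By the prime number theorem,
\[
|\mathcal C_t|=(1+o(1))\,Y\int_t^{t'}\frac{\log(2-3v)}{v(1-v)}\,dv.
\]
By Proposition \ref{prop:rough}, $\mathcal C_t$ has exponent $(1-t)/2-2\eta$. Apply \eqref{eq:switch} to $\rho(y)/p$ and sum over $X^{2\eta}\leq p<X^{3\eta}$. This shows that at most
\[
\Big(\frac4{1-t}+O(\eta)\Big)\mathfrak v|\mathcal C_t|\log\tfrac32
\]
elements $y\in\mathcal C_t$ have $\rho(y)\in\cB$. Consequently
\[
\tfrac12S_3\leq2\int_{1/10}^{1/3}\frac{\log(2-3t)}{t(1-t)^2}\,dt+O(\eta)\leq1.2+O(\eta),
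\]
the integral being $0.59\ldots$. Thus $S_1-\frac12S_2-\frac12S_3\geq0.06-O(\eta)$, which is positive for all sufficiently large $b$. \qed

\end{document}
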